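\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
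\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\fint}{fine-int}
\DeclareMathOperator{\qint}{q-int}

\begin{document}
\title{Flows, cuts, and $1$-strict subsets in metric spaces
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 31E05, 31C40, 26B30.
\hfill \break {\it Keywords\,}: metric measure space, variational capacity,
strict subset, quasiopen set, max-flow min-cut theorem, perimeter}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a complete separable metric measure space, with no doubling condition or
Poincar\'e inequality, we characterize all pairs of sets $A\subset D$ whose
variational $1$-capacity is finite. Apart from two simple necessary conditions,
the only obstruction is a flow of infinite mass, and the capacity is given by a
max-flow min-cut formula. This extends a theorem of Lahti on bounded sets of
finite perimeter in PI spaces. In those spaces we then determine exactly the
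sets to which his criterion applies. We also show that the constant in his
capacity estimate can be taken linear in the Poincar\'e constant, which is
optimal, and equal to one if the space is in addition an RCD space.
\end{abstract}

\section{Introduction}

Given sets $A\subset D$ in a metric measure space $(X,d,\mu)$, one calls $A$ a
$p$-\emph{strict subset} of $D$ when some Sobolev function equals one on $A$ and
vanishes off $D$, that is, when $\rcapa_p(A,D)<\infty$. Such subsets take the
place of relatively compact ones in fine potential theory; see \cite{KiMa,BBL}
for $1<p<\infty$ and \cite{L-NC} for $p=1$.

Lahti \cite{L} took up the problem of recognizing the $1$-strict subsets in a
\emph{PI space}, by which we mean a complete space with a doubling measure and a
$(1,1)$-Poincar\'e inequality. His main result \cite[Theorem 1.1]{L} concerns the
measure-theoretic interior $A=I_E$ of a bounded set $E$ of finite perimeter.
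It says that such a set $A\subset D$ is a $1$-strict subset exactly when the
$1$-fine closure and interior satisfy
\begin{equation}\label{eq:fine condition}
\capa_1(\overline{A}^1\setminus \fint D)=0,
\end{equation}
and that then $\rcapa_1(I_E,D)\le C_aP(E,X)$, with $C_a$ determined by the
doubling and Poincar\'e constants. He also showed in \cite[Example 4.4]{L} that
\eqref{eq:fine condition} is not sufficient for general sets $A$, not even for
compact subsets of the plane.

In this paper we characterize the $1$-strict subsets with no assumption on the
sets, and with neither doubling nor a Poincar\'e inequality. The fine closure and
interior are replaced by the \emph{quasiclosure} $\overline{A}^q$ and the
\emph{quasi-interior} $\qint D$, which agree with them in PI spaces.
A \emph{flow for $(A,D)$} is a measure $\pi$ on paths of speed at most one that
start in $\overline{A}^q$ and either end outside $\qint D$ or run forever,
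such that the total time spent in a set never exceeds the measure of that set.
Its total mass is denoted by $|\pi|$. A \emph{cut for $(A,D)$} is a set of finite
measure that separates quasiopen neighborhoods of $\overline{A}^q$ and
$X\setminus\qint D$. Precise definitions are in Section \ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $X$ be complete and separable, let $\mu$ be positive and finite on balls,
and let $A\subset D\subset X$ be arbitrary. Then $A$ is a $1$-strict subset of
$D$ if and only if the following three conditions hold:
\begin{enumerate}[{\rm(i)}]
\item $\capa_1(A)<\infty$;
\item $\capa_1(\overline{A}^q\setminus \qint D)=0$;
\item every flow for $(A,D)$ has finite mass.
\end{enumerate}
Moreover, if {\rm(i)} and {\rm(ii)} hold, then
\begin{equation}\label{eq:max flow min cut}
\rcapa_1(A,D)=\max_{\pi}|\pi|=\inf_E P(E,X)\in[0,\infty],
\end{equation}
where $\pi$ ranges over the flows and $E$ over the cuts for $(A,D)$.
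\end{theorem}

Condition (i) is automatic for bounded $A$. In PI spaces the equality of the first
and last quantities in \eqref{eq:max flow min cut} can be deduced from
\cite[Theorem 4.5]{L-Appr}; for compact subsets of open sets see also
\cite[Lemma 3.3]{HMM}. Max-flow min-cut theorems in Euclidean domains were given in
\cite{St,No}. Our flows are a variant of plans with bounded barycenter.
For $p>1$, plans are in duality with the $p$-modulus of every Suslin family
\cite{ADS}; see \cite{AILP} for condensers. For $p=1$ this duality holds for
compact families but fails in general \cite{HKMM}, and exhausting by compact
families does not by itself give the result. The key step of our proof, in Section
\ref{sec:strict}, is that if the masses of all flows are bounded, then a flow
confined to a set of small capacity has small mass. This allows us to add up the
solutions of countably many compact problems.

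In Section \ref{sec:PI} we return to PI spaces and derive a geometric form of the
characterization. Here $C_d$ is the doubling constant, $C_P$ and $\lambda$ are the
constants of the Poincar\'e inequality, and $O_E$ is the measure-theoretic
exterior of $E$.

\begin{theorem}\label{thm:PI}
Let $X$ be a PI space and let $A\subset D$ satisfy \eqref{eq:fine condition}.
For every $\mu$-measurable set $E$ with $\mu(E)<\infty$,
\begin{equation}\label{eq:PI estimate}
\rcapa_1(A,D)\le C_aP(E,X)+C_d\,\cH\big((A\cap O_E)\cup(I_E\setminus D)\big),
\end{equation}
where $C_a=C(C_d,\lambda)\,C_P$. The set $A$ is a $1$-strict subset of $D$ if and
only if the right-hand side is finite for some such $E$.

If $X$ is also an $\RCD(\kappa,N)$ space with $N<\infty$, then one can take $C_a=1$,
and $\rcapa_1(A,D)$ is the infimum of the right-hand side over $E$.
\end{theorem}

For $A=I_E$ the last term vanishes, and we recover Lahti's estimate.
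Example \ref{ex:sharp} shows that already in this case the linear dependence on
$C_P$ is optimal; we do not optimize the dependence on $C_d$ and $\lambda$.
Apart from the constants, \eqref{eq:PI estimate} is close to
\cite[Theorems 4.16 and 5.7]{L}, where $I_E\cup\partial^*E$ has to lie in $\fint D$
up to a set of zero capacity. Functionals like the one in \eqref{eq:PI estimate}
originate in the thin obstacle problem; see \cite{DCP,CDLP} for $\R^n$, where
related identities with constant one are known, and \cite{KKST} for metric spaces.

Finally, in Section \ref{sec:range} we find all sets $A$ for which
\eqref{eq:fine condition} alone decides strictness.

\begin{theorem}\label{thm:range}
Let $X$ be a PI space and let $\capa_1(A)<\infty$. Let $\Sigma$ be the $1$-fine
boundary of $\overline{A}^1$, and let $\mathcal D$ be the class of sets $D\supset A$
satisfying \eqref{eq:fine condition}. Then, with $C=C(C_d,C_P,\lambda)$,
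\begin{equation}\label{eq:two sided}
C^{-1}\cH(\Sigma)\le\sup_{D\in\mathcal D}\rcapa_1(A,D)\le C_d\cH(\Sigma).
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}[{\rm(1)}]
\item $A$ is a $1$-strict subset of every $D\in\mathcal D$;
\item there is $\delta>0$ such that $\cH(\Sigma\cap G)<\infty$ whenever $\capa_1(G)<\delta$.
\end{enumerate}
If $A$ is bounded and all points have zero $1$-capacity, as in $\R^n$ with $n\ge2$,
then these conditions hold if and only if $\cH(\Sigma)<\infty$.
\end{theorem}

\section{Notation and definitions}\label{sec:notation}

This section collects the definitions and the known results that we use.

We fix a complete separable metric space $(X,d)$, a point $x_0\in X$, and a Borel
regular outer measure $\mu$ that is positive and finite on every open ball.
For $B=B(x,r)$ we write $aB:=B(x,ar)$. A set is \emph{proper} if it is closed and its
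bounded closed subsets are compact.

A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for each nonconstant rectifiable curve $\gamma$
with end points $x,y$. The space $N^{1,1}(X)$ consists of the everywhere defined
$\mu$-measurable functions for which
\[
\Vert u\Vert_{N^{1,1}(X)}:=\int_X|u|\,d\mu+\inf_g\int_X g\,d\mu<\infty,
\]
where $g$ ranges over the upper gradients of $u$. The infimum equals
$\int_X g_u\,d\mu$, where $g_u$ is the minimal $1$-weak upper gradient, and
\begin{equation}\label{eq:locality}
g_u=g_v\quad\textrm{a.e. in }\{u=v\},\qquad u,v\in N^{1,1}_{\loc}(X).
\end{equation}
For $A\subset D\subset X$ we set
\begin{align*}
\capa_1(A)&:=\inf\{\Vert u\Vert_{N^{1,1}(X)}:\ u\ge1\textrm{ on }A\},\\
\rcapa_1(A,D)&:=\inf\Big\{\int_X g_u\,d\mu:\ u\in N^{1,1}(X),\ u\ge1\textrm{ on }A,\
u=0\textrm{ on }X\setminus D\Big\}.
\end{align*}
In both cases one may assume $0\le u\le 1$. We call sets with $\capa_1=0$
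\emph{polar}, and ``q.e.'' means outside a polar set. The capacity $\capa_1$ is
countably subadditive and dominates $\mu$, and changing a function on a polar set does
not affect its norm. For all of this see \cite[Chapters 1 and 2]{BB}.

\begin{theorem}[{\cite[Theorems 1.6 and 1.8]{EBPC}}]\label{thm:quasicontinuity}
For every $A\subset X$, $\capa_1(A)$ is the infimum of $\capa_1(G)$ over open sets
$G\supset A$. For every $u\in N^{1,1}(X)$ and $\eps>0$ there is an open set $G$
with $\capa_1(G)<\eps$ such that $u|_{X\setminus G}$ is continuous.
\end{theorem}

A set $F$ is \emph{quasiclosed} if there are open sets $G$ of arbitrarily small
capacity for which $F\setminus G$ is closed; its complement is then \emph{quasiopen}.
Quasiclosed sets are $\mu$-measurable, and their class is stable under finite unions,
countable intersections, and changes by polar sets. If $u\in N^{1,1}(X)$, then
$\{u\ge t\}$ and $\{u\le t\}$ are quasiclosed.

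\begin{definition}
A \emph{quasiclosure} of $A$ is a quasiclosed set $\overline{A}^q\supset A$ such that
$\overline{A}^q\setminus F$ is polar for every quasiclosed $F\supset A$. We put
$\qint D:=X\setminus\overline{X\setminus D}^q$.
\end{definition}

Quasiclosures exist by Lemma \ref{lem:quasiclosure}. They are unique up to polar sets,
and the choice of representative will not matter.

The \emph{perimeter} of a $\mu$-measurable set $E$ in an open set $\Om$ is
\[
P(E,\Om):=\inf\Big\{\liminf_{i\to\infty}\int_\Om g_{u_i}\,d\mu:\
u_i\in N^{1,1}_{\loc}(\Om),\ u_i\to\chi_E\textrm{ in }L^1_{\loc}(\Om)\Big\}.
\]

\begin{definition}
A \emph{cut for $(A,D)$} is a $\mu$-measurable set $E$ with $\mu(E)<\infty$ for which
there are quasiopen sets $U_1\supset\overline{A}^q$ and $U_0\supset X\setminus\qint D$
with $\mu(U_1\setminus E)=\mu(U_0\cap E)=0$.
\end{definition}

A \emph{path} consists of a lifetime $T_\gamma\in(0,\infty]$ and a $1$-Lipschitz map
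$\gamma\colon[0,\infty)\to X$ that is constant after time $T_\gamma$. It is called
\emph{infinite} if $T_\gamma=\infty$. With locally uniform convergence of the maps and
convergence of the lifetimes in $(0,\infty]$, the paths form a Polish space $\cP$.
For a Borel function $\rho\ge0$ we write
\[
\int_\gamma\rho\,dt:=\int_0^{T_\gamma}\rho(\gamma(t))\,dt,
\]
which is a Borel function of $\gamma$. Since the speed is at most one, an upper
gradient $g$ of a real-valued function $u$ satisfies
\begin{equation}\label{eq:oscillation}
|u(x)-u(y)|\le\int_\gamma g\,dt\quad\textrm{for all points $x,y$ on }\gamma .
\end{equation}
We denote by $\Gamma(F_1,F_0)$ the family of paths with $\gamma(0)\in F_1$ that either
are infinite or satisfy $\gamma(T_\gamma)\in F_0$.

\begin{definition}
A \emph{flow} is a Borel measure $\pi$ on $\cP$ such that
\begin{equation}\label{eq:flow}
\int_{\cP}\int_\gamma\rho\,dt\,d\pi(\gamma)\le\int_X\rho\,d\mu
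\quad\textrm{for all Borel functions }\rho\ge0.
\end{equation}
Its \emph{mass} is $|\pi|:=\pi(\cP)$. It is a flow \emph{on} $\Gamma\subset\cP$ if
$\pi$-a.e. path belongs to $\Gamma$. A \emph{flow for $(A,D)$} is a flow on
$\Gamma(\overline{A}^q,X\setminus\qint D)$.
\end{definition}

By outer regularity of $\mu$, it suffices to check \eqref{eq:flow} for bounded
continuous $\rho$. On non-Borel families, $\pi$ denotes the induced outer measure.

The rest of this section is needed only from Section \ref{sec:PI} on.
We call $X$ a \emph{PI space} if it has at least two points and there are constants
$C_d,\lambda\ge1$ and $C_P>0$ such that
\[
\mu(2B)\le C_d\mu(B)\quad\textrm{and}\quad
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le\frac{C_Pr}{\mu(\lambda B)}\int_{\lambda B}g\,d\mu
\]
for all balls $B=B(x,r)$, all $u\in L^1_{\loc}(X)$ and all upper gradients $g$ of $u$;
here $u_B$ is the mean of $u$ over $B$. Such a space is proper, and by approximation
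\begin{equation}\label{eq:isoperimetric}
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le C_Pr\,P(E,\lambda B).
\end{equation}
Let $\cH_R(S)$ be the infimum of $\sum_i\mu(B(x_i,r_i))/r_i$ over countable covers of $S$ by
balls with $r_i\le R$, and let $\cH:=\lim_{R\to0}\cH_R$. We write
\[
\theta_E(x,r):=\frac{\mu(B(x,r)\cap E)}{\mu(B(x,r))}.
\]
The Borel sets $I_E$ and $O_E$ consist of the points where $\theta_E(x,r)$ tends to $1$ and
to $0$, respectively, as $r\to0$, and $\partial^*E:=X\setminus(I_E\cup O_E)$.
A set $U$ is \emph{$1$-finely open} if
\[
\lim_{r\to0}\frac{r\rcapa_1(B(x,r)\setminus U,B(x,2r))}{\mu(B(x,r))}=0
\quad\textrm{for all }x\in U.
\]
Closure, interior and boundary in the resulting topology are denoted by
$\overline{S}^1$, $\fint S$ and $\partial^1S$. The following facts are known in PI spaces.
\begin{itemize}
\item[(F1)] A set $S$ is polar if and only if $\cH(S)=0$ \cite[Theorems 4.3 and 5.1]{HaKi}.
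Moreover $\capa_1\le2C_d\cH_1$, and Borel sets of finite $\cH$-measure are
quasiclosed \cite[(3.11) and Lemma 3.13]{L}.
\item[(F2)] The quasiopen sets are exactly the unions of a $1$-finely open set and a
polar set \cite[Corollary 6.12]{L-CK}.
\item[(F3)] $X\setminus O_S\subset\overline{S}^1$ for every set $S$ \cite[Lemma 3.1]{L-Fed}.
\item[(F4)] If $P(E,\Om)<\infty$, then $P(E,\cdot)$ extends to a Radon measure on $\Om$
\cite[Theorem 3.4]{M}, and $I_E\cap\Om$ and $O_E\cap\Om$ are quasiopen
\cite[Proposition 4.2]{L-Fed}.
\item[(F5)] If $\mu(E)+P(E,X)<\infty$, then $\cH_1(I_E)<\infty$ \cite[Lemma 4.2]{HaKi}.
\item[(F6)] There is $\beta>0$ such that if $P(E,X)<\infty$, then for $\cH$-a.e.
$x\in\partial^*E$ all limit points of $\theta_E(x,r)$ as $r\to0$ lie in $[\beta,1-\beta]$
\cite[Theorem 5.4]{A}.
\end{itemize}
By (F2), $\overline{A}^1$ is a quasiclosure of $A$. Thus in a PI space we take
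$\overline{A}^q=\overline{A}^1$ and $\qint D=\fint D$, and (ii) becomes
\eqref{eq:fine condition}. From (F2) and (F3) we also get
\begin{equation}\label{eq:density one}
U\textrm{ quasiopen and }\mu(U\setminus E)=0\quad\Longrightarrow\quad
U\setminus I_E\textrm{ is polar}.
\end{equation}

\section{Preliminary results}\label{sec:preliminary}

Here we establish the basic properties of quasiclosed sets and of flows.
In this section and the next, $X$ need not be a PI space.

\begin{lemma}\label{lem:tightness}
Let $F$ be quasiclosed and let $\eps>0$. There is an open set $G$ with $\capa_1(G)<\eps$
such that $F\setminus G$ is proper, and even compact if $\capa_1(F)<\infty$.
Consequently, if $F'$ is also quasiclosed, then $F\setminus F'$ is the union of a
$\sigma$-compact set and a polar set.
\end{lemma}

The property of $F\setminus G$ persists if $G$ is replaced by a larger open set. So finitely
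many requirements of this kind, and of the kind in Theorem \ref{thm:quasicontinuity},
can be met by a single $G$.

\begin{proof}
For $n\ge1$ choose a nonempty compact set $K_n$ with
$\mu(B(x_0,n+1)\setminus K_n)<4^{-n-1}\eps$. The function
\[
\min\{1,\,2^n\dist(\cdot,K_n),\,(n+1-d(\cdot,x_0))_+\}
\]
is $2^n$-Lipschitz, vanishes outside $B(x_0,n+1)\setminus K_n$, and equals one on the
open set $G_n:=\{x\in B(x_0,n):\dist(x,K_n)>2^{-n}\}$. By \eqref{eq:locality},
$\capa_1(G_n)\le2^{-n-1}\eps$. Bounded subsets of $X\setminus\bigcup_nG_n$ are totally
bounded, so this set is proper. We obtain $G$ by adding to $\bigcup_nG_n$ an open set of
capacity less than $\eps/4$ whose removal makes $F$ closed.

If $w\in N^{1,1}(X)$ and $w\ge1$ on $F$, then $w\min\{1,(d(\cdot,x_0)-R)_+\}\to0$ in
$N^{1,1}(X)$ as $R\to\infty$. So for large $R$ the set $F\setminus B(x_0,R+1)$ lies in an open
set of capacity less than $\eps/4$, which we also add to $G$.

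For the last claim, take sets $G^j$ that work for both $F$ and $F'$, with
$\capa_1(G^j)\to0$. Each $(F\setminus G^j)\setminus(F'\setminus G^j)$ is $\sigma$-compact,
and the rest of $F\setminus F'$ lies in $\bigcap_jG^j$.
\end{proof}

Quasiclosures were introduced by Fuglede \cite{Fug}. We include a proof of their
existence in our setting.

\begin{lemma}\label{lem:quasiclosure}
Every set $A\subset X$ has a quasiclosure.
\end{lemma}
\begin{proof}
Let $\{V_i\}$ be a countable base of the topology that consists of bounded sets and is
closed under finite unions. The quasiclosed supersets of $A$ are stable under countable
intersections, so one of them, $F$, minimizes $\capa_1(F\cap V_i)$ for all $i$ at once.
Let $F'\supset A$ be quasiclosed and let $K\subset F\setminus F'$ be compact.
If $F'\setminus G$ is closed, then some $V_i\supset K$ is disjoint from $F'\setminus G$, and so
\[
\capa_1(K)\le\capa_1(F\cap V_i)\le\capa_1(F'\cap V_i)\le\capa_1(G).
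\]
Hence $K$ is polar. By Lemma \ref{lem:tightness}, so is $F\setminus F'$.
\end{proof}

Since level sets of functions $u\in N^{1,1}(X)$ are quasiclosed, for $t\in\R$ we have
\begin{equation}\label{eq:values on closure}
u=t\textrm{ on }A\quad\Longrightarrow\quad u=t\textrm{ q.e. on }\overline{A}^q.
\end{equation}
In particular $\capa_1(\overline{A}^q)=\capa_1(A)$.

Suppose that $\capa_1(G)<a$. Then there are a function $0\le w\le1$ with $w=1$ on $G$, and
an upper gradient $h$ of $w$, such that
\[
h\ge w\quad\textrm{and}\quad\Vert w\Vert_{N^{1,1}(X)}\le\int_Xh\,d\mu<a.
\]
Indeed, we add to an upper gradient a Borel majorant of $w$ that equals $w$ a.e.
We call $(w,h)$ a \emph{test pair} for $G$. Note that
$\capa_1(\{w\ge1/2\})\le2\int_Xh\,d\mu$, and that by \eqref{eq:oscillation},
\begin{equation}\label{eq:alternative}
\textrm{a path meeting $G$ either has }\int_\gamma h\,dt\ge\frac12
\textrm{ or lies in }\{w>1/2\}.
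\end{equation}
In both cases
\begin{equation}\label{eq:hitting}
\int_\gamma h\,dt\ge\tfrac12\min\{1,T_\gamma\}.
\end{equation}

\begin{lemma}\label{lem:ae path}
Let $\pi$ be a flow.
\begin{enumerate}[{\rm(a)}]
\item For $G\subset X$ and $0<\tau\le1$,
$\pi(\{\gamma\textrm{ meets }G,\ T_\gamma\ge\tau\})\le2\capa_1(G)/\tau$.
\item If $\capa_1(G_j)\to0$, then $\pi$-a.e. path avoids some $G_j$. In particular,
$\pi$-a.e. path avoids a given polar set, and if $U$ is quasiopen, then $\gamma^{-1}(U)$ is
open for $\pi$-a.e. $\gamma$.
\item During its lifetime, $\pi$-a.e. path spends zero time in a given set of measure zero,
and finite time in a given set of finite measure.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (a) follows from \eqref{eq:flow} and \eqref{eq:hitting}. By (a), the paths with
$T_\gamma\ge\tau$ that meet every $G_j$ form a null family for each $\tau$. This gives (b);
for the last part choose $G_j$ so that $U\cup G_j$ is open. For (c), apply \eqref{eq:flow} to the
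characteristic function of a Borel superset of the same measure.
\end{proof}

The next lemma is a version of the known duality between modulus and plans for compact
families; compare \cite{ADS,HKMM}.

\begin{lemma}\label{lem:compact duality}
Let $\cK\subset\cP$ be compact, let $0<m<\infty$, and suppose that no flow on $\cK$ has
mass $m$. Then there are a bounded continuous function $\rho\ge0$ with
$\int_X\rho\,d\mu\le m$ and a number $L<\infty$ such that
\[
\Phi_{\rho,L}(\gamma):=\int_0^{\min\{T_\gamma,L\}}\rho(\gamma(t))\,dt>1
\quad\textrm{for all }\gamma\in\cK.
\]
\end{lemma}
\begin{proof}
We may assume $\cK\ne\emptyset$. Each $\Phi_{\rho,L}$ is continuous. Let $\mathcal S$ be the
convex set of those $f\in C(\cK)$ that satisfy $f\le\Phi_{\rho,L}$ for some $L<\infty$ and some
bounded continuous $\rho\ge0$ with $\int_X\rho\,d\mu\le m$. If the claim fails, then
$\mathcal S$ is disjoint from the open convex set $\{f\in C(\cK):f>1\}$. A nonzero
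functional separating the two sets is bounded below on the latter, hence positive.
Thus there is a probability measure $\nu$ on $\cK$ with $\int f\,d\nu\le1$ for all
$f\in\mathcal S$. Taking $f=\Phi_{\rho,L}$, letting $L\to\infty$ and scaling $\rho$, we see
that $m\nu$ is a flow on $\cK$, a contradiction.
\end{proof}

\section{Strict subsets}\label{sec:strict}

We now prove Theorem \ref{thm:main}. The main work is in the following proposition.

\begin{proposition}\label{prop:duality}
Let $F_1,F_0$ be disjoint quasiclosed Borel sets with $\capa_1(F_1)<\infty$. Suppose that
the supremum $M$ of the masses of flows on $\Gamma:=\Gamma(F_1,F_0)$ is finite. Then it is
attained, and for every $\eps>0$ there is $u\in N^{1,1}(X)$ with $u=1$ on $F_1$, $u=0$ on
$F_0$, and $\int_Xg_u\,d\mu\le M+4\eps$.
\end{proposition}

\begin{proof}
\emph{Step 1: for every $\eta>0$ there is $\delta>0$ such that every flow $\pi$ on $\Gamma$
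satisfies}
\begin{equation}\label{eq:no concentration}
\pi(\{\gamma\textrm{ lies in }H\})<\eta\quad\textrm{whenever }\capa_1(H)<\delta.
\end{equation}
Take a flow $\pi_0$ on $\Gamma$ with $|\pi_0|>M-\eta/3$, and then $0<\tau\le1$ with
$\pi_0(\{T_\gamma<\tau\})<\eta/3$. Put $\delta:=\eta\tau/6$. Let $\capa_1(H)<\delta$; we may
assume that $H$ is open. By Lemma \ref{lem:ae path}(a), the restriction $\pi_0'$ of $\pi_0$ to
the paths avoiding $H$ has mass greater than $M-\eta$. Let $\pi'$ be the restriction of
$\pi$ to the paths lying in $H$. Applying \eqref{eq:flow} to $\pi_0'$ with
$\rho\chi_{X\setminus H}$ and to $\pi'$ with $\rho\chi_H$, we see that $\pi_0'+\pi'$ is a flow
on $\Gamma$. Its mass is at most $M$, and so $|\pi'|<\eta$.

\emph{Step 2: reduction to compact families.}
Let $\eps_j:=2^{-j}\eps$, and let $\delta_j$ correspond to $\eta=\eps_j$ in Step 1.
Put $G_0:=X$ and $w_0\equiv1$. For $j\ge1$ we choose recursively an open set $G_j$ and a test
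pair $(w_j,h_j)$ for $G_j$ such that
\[
\int_Xh_j\,d\mu<\min\{\eps_j,\delta_j/2\},
\]
the set $X\setminus G_j$ is proper, $F_1\setminus G_j$ is compact, $F_0\setminus G_j$ is closed,
and $w_{j-1}|_{X\setminus G_j}$ is continuous. This is possible by Lemma \ref{lem:tightness}
and Theorem \ref{thm:quasicontinuity}. Let $H_j:=\{w_j\ge1/2\}$, so that $H_0=X$ and
$\capa_1(H_j)<\delta_j$ for $j\ge1$.

For $j\ge1$ let $\Gamma_j$ consist of the paths in $\Gamma$ that avoid $G_j$. These paths
start in a compact set and lie in a proper set, and their lifetimes are at least
$\dist(F_1\setminus G_j,F_0\setminus G_j)>0$. A limit of such paths either is infinite or ends in
the closed set $F_0\setminus G_j$. By the Arzel\`a--Ascoli theorem, $\Gamma_j$ is compact.
Since $H_j\setminus G_{j+1}$ is closed, the families
\[
\cK_j:=\{\gamma\in\Gamma_{j+1}:\ \gamma\textrm{ lies in }H_j\},\quad j\ge0,
\]
are compact as well. No flow on $\cK_0$ has mass $M+\eps$, and by \eqref{eq:no concentration}
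no flow on $\cK_j$, $j\ge1$, has mass $\eps_j$. Lemma \ref{lem:compact duality} gives $\rho_j$
and $L_j$ with $\Phi_{\rho_j,L_j}>1$ on $\cK_j$ and
\[
\int_X\rho_0\,d\mu\le M+\eps,\qquad\int_X\rho_j\,d\mu\le\eps_j\quad\textrm{for }j\ge1.
\]
Define
\[
\rho:=\sum_{j=0}^\infty\rho_j+2\sum_{j=1}^\infty h_j,\quad\textrm{so that}\quad
\int_X\rho\,d\mu\le M+4\eps.
\]
We claim that $\int_\gamma\rho\,dt\ge1$ for every $\gamma\in\Gamma$. If $\gamma$ meets infinitely
many $G_j$, the integral is infinite by \eqref{eq:hitting}. Otherwise let $j\ge0$ be the
largest index for which $\gamma$ meets $G_j$. If $\gamma$ lies in $H_j$, then $\gamma\in\cK_j$ and
$\int_\gamma\rho_j\,dt>1$. If not, then $j\ge1$ and $\int_\gamma2h_j\,dt\ge1$ by
\eqref{eq:alternative}.

\emph{Step 3: construction of $u$.}
Let $v:=0$ on $F_1$. For $x\notin F_1$ let $v(x)\in[0,\infty]$ be the infimum of
$\int_\gamma\rho\,dt$ over the paths of finite lifetime that start in $F_1$ and end at $x$.
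Put $u:=(1-v)_+$. Then $u=1$ on $F_1$, and $u=0$ on $F_0$ by Step 2. Concatenating paths with
curves parametrized by arc length shows that $\rho$ is an upper gradient of $u$. For $t>0$ the
set $\{v<t\}$ is the union of $F_1$ and a continuous image of a Borel subset of $\cP$.
It is therefore a Suslin set, and $u$ is $\mu$-measurable.

To see that $u$ is integrable, let $x\notin F_1$ with $u(x)>0$, and take a path $\gamma$ from
$F_1$ to $x$ with $\int_\gamma\rho\,dt<1$. If $\gamma$ meets $G_1$, then $x\in H_1$ by
\eqref{eq:alternative}. Otherwise the same map, given infinite lifetime, belongs to $\cK_0$.
Then $\int_0^{L_0}\rho_0(\gamma(t))\,dt>1$, so $T_\gamma<L_0$, and $x$ is within distance $L_0$ of
the compact set $F_1\setminus G_1$. Thus $\{u>0\}$ is contained in the union of $F_1$, $H_1$ and a
bounded set, all of finite measure. Hence $u\in N^{1,1}(X)$ and
$\int_Xg_u\,d\mu\le M+4\eps$.

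\emph{Step 4: existence of a maximal flow.}
By \eqref{eq:alternative} and \eqref{eq:no concentration}, every flow $\pi$ on $\Gamma$ satisfies
\[
\pi(\cP\setminus\Gamma_j)\le2\int_Xh_j\,d\mu+\eps_j\le3\eps_j.
\]
By Prokhorov's theorem, a maximizing sequence has a subsequence that converges weakly to a
measure of mass $M$. The limit obeys the same bound on the open sets
$\cP\setminus\Gamma_j$, so it is concentrated on $\Gamma$. It satisfies \eqref{eq:flow} because
$\gamma\mapsto\int_\gamma\rho\,dt$ is lower semicontinuous for every bounded continuous
$\rho\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $F_1:=\overline{A}^q$ and $F_0:=X\setminus\qint D$, and let $M$ be the supremum of the masses of
flows for $(A,D)$. We first show that always
\begin{equation}\label{eq:easy inequalities}
M\le\inf_EP(E,X)\le\rcapa_1(A,D).
\end{equation}
Let $\pi$ be a flow and $E$ a cut for $(A,D)$, with associated sets $U_1,U_0$ and with
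$P(E,X)<\infty$. Choose functions $0\le u_i\le1$ with upper gradients $g_i$ such that
$u_i\to\chi_E$ a.e. and $\int_Xg_i\,d\mu\to P(E,X)$. By Lemma \ref{lem:ae path}(b) and (c),
$\pi$-a.e. path spends positive time in $U_1$, and either positive time in $U_0$ or infinite
time outside $E$. It spends zero time in the null set
\[
(U_1\setminus E)\cup(U_0\cap E)\cup\{x:\,u_i(x)\not\to\chi_E(x)\}.
\]
So it passes through points $x,y$ with $u_i(x)\to1$ and $u_i(y)\to0$, and hence
$\liminf_i\int_\gamma g_i\,dt\ge1$. Fatou's lemma and \eqref{eq:flow} give $|\pi|\le P(E,X)$.

Next let $0\le u\le1$ be admissible for $\rcapa_1(A,D)$. By \eqref{eq:values on closure},
$u=1$ q.e. on $F_1$ and $u=0$ q.e. on $F_0$. Thus for $0<t<1$ the set $\{u>t\}$ is a cut, with
$U_1=\{u>t\}\cup F_1$ and $U_0=\{u<t\}\cup F_0$. Let $\varphi(t):=\int_{\{u\le t\}}g_u\,d\mu$.
Using the functions $\min\{1,(u-t)_+/s\}$ with $s\to0$, and \eqref{eq:locality}, we get
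$P(\{u>t\},X)\le\varphi'(t)$ for a.e. $t$. Hence one of these cuts has perimeter at most
$\int_Xg_u\,d\mu$. This proves \eqref{eq:easy inequalities}. It also shows that the existence of
an admissible $u$ implies (ii) and (iii), and it clearly implies (i).

Now assume (i) and (ii). If $M=\infty$, take flows $\pi_n$ for $(A,D)$ with $|\pi_n|\ge2^n$.
Then $\sum_{n\ge1}2^{-n}\pi_n$ is a flow for $(A,D)$ of infinite mass, so (iii) fails and
\eqref{eq:max flow min cut} holds with the value $\infty$.

Suppose that $M<\infty$. By (i), (ii) and Lemma \ref{lem:tightness} there are open sets
$G_1\supset G_2\supset\ldots\supset F_1\cap F_0$ such that
\begin{equation}\label{eq:separating sets}
\capa_1(G_j)\to0,\qquad F_1\setminus G_j\textrm{ is compact},\qquad
F_0\setminus G_j\textrm{ is closed}.
\end{equation}
Removing the polar set $Z:=\bigcap_jG_j$ from $F_1$ and $F_0$ leaves disjoint quasiclosed Borel
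sets, and by Lemma \ref{lem:ae path}(b) it does not change the class of flows. By Proposition
\ref{prop:duality}, $M$ is attained. The function $u$ of that proposition, redefined as $\chi_A$
on $Z$, is admissible for $\rcapa_1(A,D)$. Letting $\eps\to0$ we obtain
$\rcapa_1(A,D)\le M$, which completes the proof.
\end{proof}

The criterion can also be stated without reference to flows.

\begin{corollary}
If {\rm(i)} and {\rm(ii)} hold, then $\rcapa_1(A,D)=\sup\rcapa_1(K,V)$, the supremum being over
compact sets $K\subset\overline{A}^q$ and open sets $V\supset K\cup\qint D$.
\end{corollary}
\begin{proof}
Every flow for such a pair $(K,V)$ is a flow for $(A,D)$. Conversely, with $G_j$ as in
\eqref{eq:separating sets}, the restriction of a flow for $(A,D)$ to the paths avoiding $G_j$ is
a flow for $K=F_1\setminus G_j$ and $V=G_j\cup\qint D$. By Lemma \ref{lem:ae path}(b), these
restrictions exhaust its mass. Now apply \eqref{eq:max flow min cut}.
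\end{proof}

\begin{example}
Neither of (ii) and (iii) implies the other. The planar gratings of \cite[Example 4.4]{L}
satisfy (i) and (ii), and a flow of infinite mass runs along the horizontal segments between
neighboring bars. For $A=D=[0,1]\subset\R$, condition (ii) fails. But almost every path of a flow
for $(A,D)$ meets $\{0,1\}$, so (iii) holds by Lemma \ref{lem:flow through set} below.

Flows must also be allowed to start in $\overline{A}^q$ and not only in $A$. Give $\R$ the weight
$1$ on $A:=(-1,1)$ and $2$ elsewhere, as in \cite[Section 6]{L}, and let $D:=(-2,2)$. Then
$\rcapa_1(A,D)=4$. Testing \eqref{eq:flow} with $s^{-1}\chi_{\{1-s<|x|<1\}}$ and letting $s\to0$ shows that
flows on $\Gamma(A,\R\setminus D)$ have mass at most $2$.
\end{example}

\section{Applications in PI spaces}\label{sec:PI}

From now on $X$ is a PI space. In this section we prove Theorem \ref{thm:PI}.
The first lemma is the counterpart for flows of an estimate for the AM-modulus
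\cite[Theorem 2.1]{HMM}, and has the same proof.

\begin{lemma}\label{lem:flow through set}
For every flow $\pi$ and every $S\subset X$, $\pi(\{\gamma\textrm{ meets }S\})\le C_d\cH(S)$.
\end{lemma}
\begin{proof}
Cover $S$ by balls $B_i$ of radii $r_i\le\tau$. A path with $T_\gamma\ge\tau$ that meets $B_i$ spends
time at least $r_i$ in $2B_i$. By \eqref{eq:flow} with $\rho=\sum_i\chi_{2B_i}/r_i$, the paths with
$T_\gamma\ge\tau$ that meet $S$ have measure at most $C_d\cH_\tau(S)$. Let $\tau\to0$.
\end{proof}

We will use the following consequence of the $5$-covering theorem. Let $\nu$ be a finite
Radon measure on an open set $W$, and let $a,R>0$. If every point of $S$ is the center of a ball
$B\subset W$ of radius $r\le R$ with $\nu(B)\ge a\mu(B)/r$, then
\begin{equation}\label{eq:covering}
\cH_{5R}(S)\le C_d^3\,\nu(W)/a.
\end{equation}
Applying this in small open neighborhoods of a $\nu$-null set $S$ gives
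\begin{equation}\label{eq:zero density}
\nu(S)=0\quad\Longrightarrow\quad
\lim_{r\to0}\frac{r\,\nu(B(x,r))}{\mu(B(x,r))}=0\quad\textrm{for $\cH$-a.e. }x\in S.
\end{equation}

Apart from the form of the constant, the next lemma is due to Ambrosio \cite{A}. Density
thresholds that do not depend on $C_P$ also occur in \cite[Remark 2.12]{EB}.

\begin{lemma}\label{lem:boundary measure}
If $\Om$ is open and $P(E,\Om)<\infty$, then
$\cH(\partial^*E\cap\Om)\le C(C_d,\lambda)\,C_P\,P(E,\Om)$.
\end{lemma}
\begin{proof}
Fix $C_1=C_1(C_d,\lambda)\ge C_d$ such that $\mu(6\lambda B)\le C_1\mu(B)$ for all balls, and put
$\theta_0:=1/(2C_1)$. For $k\in\N$ let
\[
S:=\{x\in X:\ \theta_E(x,r)\le\theta_0\textrm{ for all }0<r<1/k\}.
\]
This set is closed. Indeed, if $S\ni x_n\to x$ and $s<t<r<1/k$, then for large $n$ we have
$\mu(B(x,s)\cap E)\le\theta_0\mu(B(x_n,t))\le\theta_0\mu(B(x,r))$, and we can let $s\to r$.
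By Lebesgue's differentiation theorem, $\mu(S\cap E)=0$.

Let $x\in S\cap\Om$, and let $2r<1/k$ with $B(x,2r)\subset\Om$. For $y\in B(x,r)\setminus S$ put
$d_y:=\dist(y,S)$ and $B_y:=B(y,d_y/(2\lambda))$. If $z\in S$ is nearest to $y$, then
$B_y\subset B(z,2d_y)\subset6\lambda B_y$. Hence $\mu(B_y\cap E)\le\mu(B_y)/2$, and
\eqref{eq:isoperimetric} gives
\[
\mu(B_y\cap E)\le C_Pr\,P(E,\lambda B_y).
\]
Choose countably many of the balls $B_y$ that cover $B(x,r)\setminus S$, with the balls
$\frac15B_y$ disjoint. The balls $\lambda B_y$ lie in $B(x,2r)\setminus S$, and any two of them that
intersect have comparable radii. So by doubling the chosen ones have bounded overlap, and
\[
\mu(B(x,r)\cap E)\le C(C_d,\lambda)C_P\,r\,P(E,B(x,2r)\setminus S).
\]
By \eqref{eq:zero density} for the measure $P(E,\cdot\setminus S)$, $\cH$-a.e. point of $S\cap\Om$
belongs to $O_E$.

This holds for every $k$, and also with $X\setminus E$ in place of $E$. Thus for $\cH$-a.e.
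$x\in\partial^*E\cap\Om$, each of the inequalities $\theta_E(x,r)>\theta_0$ and
$\theta_E(x,r)<1-\theta_0$ holds for some arbitrarily small radii. For such $x$ there are arbitrarily
small $r$ with $\theta_E(x,r)\in[\theta_0,1-\theta_0]$. Otherwise $\theta_E(x,r)$ would avoid this
interval for all $r\le r_0$, and by symmetry we could assume $\theta_E(x,r_0)<\theta_0$. Doubling would
give $\theta_E(x,r)<1/2$, hence $\theta_E(x,r)<\theta_0$, for $r_0/2\le r\le r_0$, and by iteration for
all $r\le r_0$. This is a contradiction.

At the radii just found, \eqref{eq:isoperimetric} yields
\[
P(E,B(x,\lambda r))\ge\frac{\theta_0}{C_1C_P}\,\frac{\mu(B(x,\lambda r))}{\lambda r},
\]
and the claim follows from \eqref{eq:covering}.
\end{proof}

In an $\RCD(\kappa,N)$ space with $N<\infty$ we use the following known properties of the heat
semigroup $e^{t\Delta}$. It is a strongly continuous contraction semigroup on $L^1(X)$, given by a
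symmetric kernel $p_t\ge0$ with $\int_Xp_t(x,y)\,d\mu(y)=1$. By \cite{JLZ} there is $c_0>0$ such that
\begin{equation}\label{eq:kernel}
p_t(x,y)\ge\frac{c_0}{\mu(B(x,\sqrt t))}\quad\textrm{whenever }d(x,y)<\sqrt t\le1.
\end{equation}
If $f$ is Lipschitz with compact support, then $e^{t\Delta}f$ is Lipschitz \cite{AGS} and
\begin{equation}\label{eq:Bakry Emery}
\lip(e^{t\Delta}f)\le e^{-\kappa t}e^{t\Delta}(\lip f)\quad\textrm{a.e.},
\end{equation}
where $\lip$ is the pointwise Lipschitz constant, an upper gradient. This is Savar\'e's estimate
\cite{Sav}, combined with Cheeger's theorem \cite{Ch} that in a PI space $\lip f$ is the minimal
$2$-weak upper gradient of a Lipschitz function $f$.

\begin{lemma}\label{lem:heat}
Let the PI space $X$ be an $\RCD(\kappa,N)$ space with $N<\infty$, and let $\mu(E)+P(E,X)<\infty$.
There are $0<s<1/3$ and Lipschitz functions $0\le u_k\le1$ such that $u_k\to\chi_E$ in $L^1(X)$,
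$\limsup_k\int_Xg_{u_k}\,d\mu\le P(E,X)$, and
\[
\liminf_{k\to\infty}u_k\ge3s\ \textrm{ q.e. in }X\setminus O_E,\qquad
\limsup_{k\to\infty}u_k\le1-3s\ \textrm{ q.e. in }X\setminus I_E.
\]
\end{lemma}
\begin{proof}
By \cite[Theorem 1.1]{ADM}, the perimeter can be computed with Lipschitz functions and their
pointwise Lipschitz constants. After truncating and cutting off, we get compactly supported
Lipschitz functions $0\le f_k\le1$ with $f_k\to\chi_E$ in $L^1(X)$ and
$\int_X\lip f_k\,d\mu\to P(E,X)$. Passing to a subsequence, we may assume that
\[
\Vert f_k-\chi_E\Vert_{L^1(X)}\le\frac1k\inf_{x\in B(x_0,k)}\mu(B(x,1/k)).
\]
Let $u_k:=e^{k^{-2}\Delta}f_k$. Then $u_k\to\chi_E$ in $L^1(X)$, and \eqref{eq:Bakry Emery} gives the
bound on $g_{u_k}$. Applying \eqref{eq:kernel} to $f_k$ and $1-f_k$, we get for $x\in B(x_0,k)$
\[
u_k(x)\ge c_0\big(\theta_E(x,1/k)-1/k\big),\qquad
1-u_k(x)\ge c_0\big(1-\theta_E(x,1/k)-1/k\big).
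\]
The remaining claims follow from (F6) and (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PI}]
Write $F_1:=\overline{A}^1$ and $F_0:=X\setminus\fint D$. Assume that the right-hand side of
\eqref{eq:PI estimate} is finite, and let $S$ be a Borel superset of
$(A\cap O_E)\cup(I_E\setminus D)$ of the same $\cH$-measure. Since
$A\subset I_E\cup\partial^*E\cup S$, we have $\capa_1(A)<\infty$ by (F1), (F5) and Lemma
\ref{lem:boundary measure}. By Theorem \ref{thm:main} there is a flow $\pi$ for $(A,D)$ with
$|\pi|=\rcapa_1(A,D)$.

By (F1) and (F4) the set $O_E\setminus S$ is quasiopen. It is disjoint from $A$, so it meets $F_1$ in
a polar set. Likewise $I_E\setminus S$ meets $F_0$ in a polar set. Thus $\pi$-a.e. path avoiding $S$
belongs to $\Gamma':=\Gamma(X\setminus O_E,X\setminus I_E)$, and by Lemma \ref{lem:flow through set},
\begin{equation}\label{eq:splitting}
\rcapa_1(A,D)\le\pi(\Gamma')+C_d\cH(S).
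\end{equation}
Almost every path in $\Gamma'$ meets both $X\setminus O_E$ and $X\setminus I_E$; for infinite paths this
uses $\mu(I_E)<\infty$. Also, $\gamma^{-1}(I_E)$ and $\gamma^{-1}(O_E)$ are disjoint open sets for
$\pi$-a.e. $\gamma$. By connectedness, almost every path in $\Gamma'$ meets $\partial^*E$. Lemmas
\ref{lem:flow through set} and \ref{lem:boundary measure} give
$\pi(\Gamma')\le C(C_d,\lambda)C_PP(E,X)$, which proves \eqref{eq:PI estimate}.

In the $\RCD$ case we claim that $\pi(\Gamma')\le P(E,X)$. Let $G_j$ be as in
\eqref{eq:separating sets}. By Lemma \ref{lem:ae path}(b) it suffices to prove this bound for the
family $\Gamma'_j$ of paths in $\Gamma'$ that avoid $G_j$, with $j$ fixed. Take $s$ and $u_k$ from
Lemma \ref{lem:heat}, and a function $\psi\colon X\to[s,1-2s]$ with some Lipschitz constant $L$ such that
\[
\psi=s\ \textrm{ on }F_1\setminus G_j,\qquad\psi=1-2s\ \textrm{ on }F_0\setminus G_j.
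\]
Define
\[
v_k:=\min\{1,(u_k-\psi)_+/s\},\qquad z_k:=u_k-sv_k,\qquad Y_k:=\{\psi<u_k<\psi+s\}.
\]
Both $|v_k-\chi_E|$ and $\chi_{Y_k}$ are at most $|u_k-\chi_E|/s$. Hence $\mu(Y_k)\to0$, and
$v_k\to\chi_E$ and $z_k\to(1-s)\chi_E$ in $L^1(X)$. On $Y_k$ we have $z_k=\psi$, while outside $Y_k$
the function $v_k$ takes only the values $0$ and $1$. By \eqref{eq:locality},
\[
g_{z_k}+sg_{v_k}\le g_{u_k}+2L\chi_{Y_k}\quad\textrm{a.e.}
\]
The definition of perimeter gives $\liminf_k\int_Xg_{z_k}\,d\mu\ge(1-s)P(E,X)$, and therefore
\[
\limsup_{k\to\infty}\int_Xg_{v_k}\,d\mu\le P(E,X).
\]
For $\pi$-a.e. $\gamma\in\Gamma'_j$, Lemma \ref{lem:heat} shows that $v_k(\gamma(0))=1$ for large $k$,
and that $v_k(\gamma(T_\gamma))=0$ for large $k$ if $T_\gamma<\infty$. Along $\pi$-a.e. infinite path
the infimum of each $v_k$ is zero, by Lemma \ref{lem:ae path}(c) and since $v_k\in L^1(X)$. Choose upper
gradients $g_k$ of $v_k$ with $\int_Xg_k\,d\mu\le\int_Xg_{v_k}\,d\mu+1/k$. Then
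$\liminf_k\int_\gamma g_k\,dt\ge1$ for $\pi$-a.e. $\gamma\in\Gamma_j'$, and Fatou's lemma proves the claim.
By \eqref{eq:splitting} we can take $C_a=1$.

Finally, if $E$ is a cut for $(A,D)$, then by \eqref{eq:density one} the sets $A\setminus I_E$ and
$(X\setminus D)\setminus O_E$ are polar, and so the last term in \eqref{eq:PI estimate} vanishes.
By \eqref{eq:easy inequalities}, the infimum over $E$ of the right-hand side of
\eqref{eq:PI estimate} is thus at most $C_a\rcapa_1(A,D)$. This gives the remaining assertions.
\end{proof}

The following example shows that $C_a$ must grow linearly with $C_P$, even if $C_d$ and $\lambda$
stay fixed.

\begin{example}\label{ex:sharp}
Let $Z:=\{\pm(1-2^{-k}):k\ge0\}\subset\R$. Let $\omega(x):=\dist(x,Z)/(1-|x|)$ for $|x|<1$, and
$\omega(x):=1$ otherwise, so that $0\le\omega\le1$. Up to absolute constants, the mean of $\omega$ over
$(x-r,x+r)$ is $1$ if $|x|\ge1$, and
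\[
\frac{\dist(x,Z)+r}{1-|x|+r}\quad\textrm{if }|x|<1;
\]
to see this, treat the cases $r\le(1-|x|)/2$ and $r>(1-|x|)/2$ separately. Hence the measures
$d\mu:=(\omega+1/b)\,dx$, $b\ge1$, are doubling with a common constant. If $g$ is an upper gradient of
$u$ and $B$ has radius $r$, then the oscillation of $u$ on $B$ is at most
\[
\int_Bg\,dx\le b\int_Bg\,d\mu\le\frac{4br}{\mu(B)}\int_Bg\,d\mu.
\]
So we can take $\lambda=1$ and $C_P=4b$.

Let $E:=(-1,1)=I_E$ and $D:=(-2,2)$. Since $\omega$ is continuous and vanishes at each $z\in Z$, the
intervals $(-z,z)$ with $0<z\in Z$ have perimeter at most $2/b$. By lower semicontinuity,
$P(E,\R)\le2/b$. An admissible function for $\rcapa_1(I_E,D)$ is continuous, equals $1$ at $\pm1$ and
vanishes at $\pm2$. Hence $\rcapa_1(I_E,D)\ge2$, and so $C_a\ge C_P/4$.
\end{example}

\section{The range of validity of the fine criterion}\label{sec:range}

This section is devoted to Theorem \ref{thm:range}. We start with a local lower bound, whose proof
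ends with a standard boxing argument; compare \cite[Section 4]{HMM}.

\begin{lemma}\label{lem:lower bound}
Let $F$ be $1$-finely closed and let $W$ be open. Then, with $C=C(C_d,C_P,\lambda)$,
\[
\cH(\partial^1F\cap W)\le C\sup\{\rcapa_1(F,X\setminus K):\ K\subset W\setminus F\textrm{ compact}\}.
\]
\end{lemma}
\begin{proof}
Denote the supremum by $M$ and assume that it is finite. By Lemma \ref{lem:tightness} there are
compact sets $K_1\subset K_2\subset\ldots$ that exhaust $W\setminus F$ up to a polar set. By
\eqref{eq:easy inequalities} there are cuts $E_j$ for $(F,X\setminus K_j)$ with $P(E_j,X)\le M+1/j$.
Then $\chi_{E_j}\to\chi_F$ a.e. in $W$, so $P(F,W)\le M$. By Lemma \ref{lem:boundary measure},
$\cH(\partial^*F\cap W)\le CM$. By (F3) and (F4), $I_F\cap W$ is a quasiopen subset of $F$, and so by
(F2) it meets $\partial^1F$ in a polar set. It remains to estimate the measure of $S:=F\cap O_F\cap W$.

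The set $S$ is the increasing union of the sets
\[
S_k:=\{x\in S\cap B(x_0,k):\ B(x,1/k)\subset W,\ \theta_F(x,r)\le1/4\textrm{ for all }r\le1/k\}.
\]
Fix $k$ and $0<r\le1/k$. The measures $\mu(B(x,r))$, $x\in S_k$, are bounded away from zero, and
$\chi_{E_j}\to\chi_F$ in $L^1(W\cap B(x_0,k+1))$. So for large $j$ we have $\theta_{E_j}(x,r)\le1/2$ for
all $x\in S_k$. By \eqref{eq:density one}, q.e. $x\in S_k$ belongs to $I_{E_j}$. For such $x$, let $t$ be
the first of the numbers $r,r/2,r/4,\ldots$ with $\theta_{E_j}(x,t/2)>1/2$. Then
$1/(2C_d)\le\theta_{E_j}(x,t)\le1/2$, and \eqref{eq:isoperimetric} gives
\[
P(E_j,B(x,\lambda t))\ge\frac{\mu(B(x,t))}{2C_dC_Pt}.
\]
By \eqref{eq:covering} and (F1), $\cH_{5\lambda r}(S_k)\le C(M+1/j)$. Letting $j\to\infty$, then $r\to0$,
and then $k\to\infty$, we get $\cH(S)\le CM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Let $F:=\overline{A}^1$, so that $\Sigma=F\setminus\fint F$ and $\mu(F)\le\capa_1(F)<\infty$. By
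\eqref{eq:values on closure}, $\rcapa_1(A,D)=\rcapa_1(F,D)$ whenever $D\supset F$. Thus the lower bound in
\eqref{eq:two sided} follows from Lemma \ref{lem:lower bound} with $W=X$.

Let $D\in\mathcal D$ and let $\pi$ be a flow for $(A,D)$. Almost every path starts in $F$ and leaves
$F$, by \eqref{eq:fine condition} if its lifetime is finite and by Lemma \ref{lem:ae path}(c) otherwise.
The sets $\fint F$ and $X\setminus F$ are disjoint and quasiopen. By Lemma \ref{lem:ae path}(b) and
connectedness, it follows that
\begin{equation}\label{eq:meets Sigma}
\pi\textrm{-a.e. path meets }\Sigma.
\end{equation}
Theorem \ref{thm:main} and Lemma \ref{lem:flow through set} now give the upper bound in
\eqref{eq:two sided}.

Assume (2), and let $D$ and $\pi$ be as above. Let $G$ be one of the sets in
\eqref{eq:separating sets} with $\capa_1(G)<\delta/2$, and let $(w,h)$ be a test pair for $G$ with
$\int_Xh\,d\mu<\delta/2$. Then $H:=\{w\ge1/2\}$ has capacity less than $\delta$. Almost every path that
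avoids $G$ meets $F$ and has lifetime at least
\[
\tau:=\min\{1,\dist(F\setminus G,\,X\setminus(G\cup\fint D))\}>0.
\]
To these paths we apply Lemma \ref{lem:ae path}(a). To the paths meeting $G$ we apply
\eqref{eq:alternative}, \eqref{eq:meets Sigma} and Lemma \ref{lem:flow through set}. The result is
\[
|\pi|\le\frac2\tau\capa_1(F)+2\int_Xh\,d\mu+C_d\cH(\Sigma\cap H)<\infty.
\]
By Theorem \ref{thm:main}, (1) holds.

Conversely, suppose that (2) fails. Then there are open sets $W_j$ with $\capa_1(W_j)<2^{-j}$ and
$\cH(\Sigma\cap W_j)=\infty$. Lemma \ref{lem:lower bound} gives compact sets $K_j\subset W_j\setminus F$ with
$\rcapa_1(F,X\setminus K_j)\ge j$. The set $\bigcup_jK_j$ is quasiclosed, since it becomes closed upon
removing $\bigcup_{j>n}W_j$, for any $n$. Thus $D:=X\setminus\bigcup_jK_j$ is a quasiopen set containing
$F$, and $D\in\mathcal D$ by (F2). But $\rcapa_1(A,D)\ge j$ for all $j$, so (1) fails.

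Finally, suppose that $A$ is bounded and that all points are polar. For any $\delta>0$, the compact set
$\overline{A}\supset\Sigma$ is covered by finitely many open sets of capacity less than $\delta$. Hence (2)
is equivalent to $\cH(\Sigma)<\infty$.
\end{proof}

\begin{remark}
The assumption on points is needed in the last claim. In $\R$ every nonempty set has capacity at
least $2$, so (2) always holds, whereas $\cH(\Sigma)=\infty$ for $A=\{0,1,1/2,1/3,\ldots\}$.

The supremum in \eqref{eq:two sided}, which is the best bound valid for all $D\in\mathcal D$, can also be
given exactly: it is the supremum of the masses of flows on $\Gamma(F,X\setminus F)$, where
$F=\overline{A}^1$. This follows from \eqref{eq:max flow min cut}, because $X\setminus F$ is
$\sigma$-compact up to a polar set.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A}L. Ambrosio,
\textit{Fine properties of sets of finite perimeter in doubling metric measure spaces},
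Set-Valued Anal. 10 (2002), 111--128.

\bibitem{ADM}L. Ambrosio and S. Di Marino,
\textit{Equivalent definitions of BV space and of total variation on metric measure spaces},
J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem{ADS}L. Ambrosio, S. Di Marino, and G. Savar\'e,
\textit{On the duality between $p$-modulus and probability measures},
J. Eur. Math. Soc. 17 (2015), 1817--1853.

\bibitem{AGS}L. Ambrosio, N. Gigli, and G. Savar\'e,
\textit{Metric measure spaces with Riemannian Ricci curvature bounded from below},
Duke Math. J. 163 (2014), 1405--1490.

\bibitem{AILP}L. Ambrosio, T. Ikonen, D. Lu\v{c}i\'c, and E. Pasqualetto,
\textit{Metric Sobolev spaces II: dual energies and divergence measures},
arXiv:2510.12424.

\bibitem{BB}A. Bj\"orn and J. Bj\"orn,
\textit{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{BBL}A. Bj\"orn, J. Bj\"orn, and V. Latvala,
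\textit{Sobolev spaces, fine gradients and quasicontinuity on quasiopen sets},
Ann. Acad. Sci. Fenn. Math. 41 (2016), 551--560.

\bibitem{CDLP}M. Carriero, G. Dal Maso, A. Leaci, and E. Pascali,
\textit{Relaxation of the nonparametric Plateau problem with an obstacle},
J. Math. Pures Appl. (9) 67 (1988), 359--396.

\bibitem{Ch}J. Cheeger,
\textit{Differentiability of Lipschitz functions on metric measure spaces},
Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{DCP}E. De Giorgi, F. Colombini, and L. C. Piccinini,
\textit{Frontiere orientate di misura minima e questioni collegate},
Scuola Normale Superiore, Pisa, 1972.

\bibitem{EB}S. Eriksson-Bique,
\textit{A new Hausdorff content bound for limsup sets},
arXiv:2201.13412.

\bibitem{EBPC}S. Eriksson-Bique and P. Poggi-Corradini,
\textit{Density of continuous functions in Sobolev spaces with applications to capacity},
Trans. Amer. Math. Soc. Ser. B 11 (2024); arXiv:2303.00649.

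\bibitem{Fug}B. Fuglede,
\textit{The quasi topology associated with a countably subadditive set function},
Ann. Inst. Fourier 21 (1971), no. 1, 123--169.

\bibitem{HaKi}H. Hakkarainen and J. Kinnunen,
\textit{The BV-capacity in metric spaces},
Manuscripta Math. 132 (2010), 51--73.

\bibitem{HKMM}V. Honzlov\'a Exnerov\'a, O. F. K. Kalenda, J. Mal\'y, and O. Martio,
\textit{Plans on measures and AM-modulus},
arXiv:1904.04527.

\bibitem{HMM}V. Honzlov\'a Exnerov\'a, J. Mal\'y, and O. Martio,
\textit{AM-modulus and Hausdorff measure of codimension one in metric measure spaces},
arXiv:1911.02433.

\bibitem{JLZ}R. Jiang, H. Li, and H. Zhang,
\textit{Heat kernel bounds on metric measure spaces and some applications},
Potential Anal. 44 (2016), 601--627.

\bibitem{KiMa}T. Kilpel\"ainen and J. Mal\'y,
\textit{Supersolutions to degenerate elliptic equation on quasi open sets},
Comm. Partial Differential Equations 17 (1992), 371--405.

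\bibitem{KKST}J. Kinnunen, R. Korte, N. Shanmugalingam, and H. Tuominen,
\textit{The De Giorgi measure and an obstacle problem related to minimal surfaces in metric spaces},
J. Math. Pures Appl. (9) 93 (2010), 599--622.

\bibitem{L-Fed}P. Lahti,
\textit{A Federer-style characterization of sets of finite perimeter on metric spaces},
Calc. Var. Partial Differential Equations 56 (2017), Art. 150.

\bibitem{L-NC}P. Lahti,
\textit{A new Cartan-type property and strict quasicoverings when $p=1$ in metric spaces},
Ann. Acad. Sci. Fenn. Math. 43 (2018), 1027--1043.

\bibitem{L-Appr}P. Lahti,
\textit{Approximation of BV by SBV functions in metric spaces},
arXiv:1806.04647.

\bibitem{L}P. Lahti,
\textit{Capacities and $1$-strict subsets in metric spaces},
arXiv:1903.04358.

\bibitem{L-CK}P. Lahti,
\textit{The Choquet and Kellogg properties for the fine topology when $p=1$ in metric spaces},
J. Math. Pures Appl. (9) 126 (2019); arXiv:1712.08027.

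\bibitem{M}M. Miranda, Jr.,
\textit{Functions of bounded variation on ``good'' metric spaces},
J. Math. Pures Appl. (9) 82 (2003), 975--1004.

\bibitem{No}R. Nozawa,
\textit{Max-flow min-cut theorem in an anisotropic network},
Osaka J. Math. 27 (1990), 805--842.

\bibitem{Sav}G. Savar\'e,
\textit{Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat
flow in $\RCD(K,\infty)$ metric measure spaces},
Discrete Contin. Dyn. Syst. 34 (2014), 1641--1661.

\bibitem{St}G. Strang,
\textit{Maximal flow through a domain},
Math. Programming 26 (1983), 123--143.

\end{thebibliography}
\end{document}
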